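\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\BA}{\mathbf{A}}
\newcommand{\BC}{\mathbf{C}}
\newcommand{\BQ}{\mathbf{Q}}
\newcommand{\BZ}{\mathbf{Z}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mI}{\mathcal{I}}
\newcommand{\dom}{\backslash}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}{\mathrm{Nm}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}

\title[Limit Multiplicity For Unitary Groups]{Limit Multiplicity For Unitary Groups From One Character Identity}
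\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Assuming the endoscopic classification, Gerbelli-Gauthier bounded the multiplicities of a family of non-tempered cohomological representations of $U(a,N-a)$ in congruence towers of cocompact lattices. We give a short proof of this theorem under the same assumption, and remove the condition that the prime be large. A local character identity and a rescaling on the Lie algebra reduce the problem to a count of generic parameters of a smaller unitary group. By varying one signature we realize all the representations to be counted on compact quotients, where the trivial multiplicity bound suffices.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction.}

Let $\Gamma(1)$ be a cocompact arithmetic lattice in a real reductive group, and let $\Gamma(\fp^n)$ be its principal congruence tower at a prime $\fp$. For an irreducible unitary representation $\pi$, write $m(\pi,\fp^n)$ for its multiplicity in the $L^2$-space of the quotient by $\Gamma(\fp^n)$. When $\pi$ is cohomological, these numbers govern the Betti numbers of the tower through Matsushima's formula.

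The multiplicity is always at most a constant times the index $[\Gamma(1):\Gamma(\fp^n)]$, and discrete series attain this rate \cite{DGW}. For non-tempered $\pi$ a power saving is expected. Let $p(\pi)$ be the infimum of the $p\geq2$ for which the $K$-finite matrix coefficients of $\pi$ lie in $L^p$.

\begin{conjecture}[Sarnak--Xue \cite{SX}]\label{conj:SX}
We have $m(\pi,\fp^n)\ll_\epsilon[\Gamma(1):\Gamma(\fp^n)]^{2/p(\pi)+\epsilon}$.
\end{conjecture}

\subsection{Main Theorem}
Let $E/F$ be a CM extension with $F\neq\BQ$. Let $V$ be a Hermitian space of dimension $N$ over $E$ which has signature $(a,N-a)$, $a\leq N/2$, at one real place $v_0$ and is definite at the others. Put $G=U(V)$. Fix a prime $\fp$ of $F$ and a compact open subgroup $K^\fp$ of $G(\BA_f^\fp)$. Let $K_\fp(n)$ be the principal congruence subgroup of level $\fp^n$ attached to a lattice in $V_\fp$, and set
\[
K(\fp^n)=K^\fp K_\fp(n),\qquad \Gamma(\fp^n)=G(F)\cap K(\fp^n).
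\]
These are cocompact lattices in $G_{v_0}=U(a,N-a)$. Write $\nu(e)$ for the irreducible representation of $SL_2(\BC)$ of dimension $e$. Following \cite{GG}, we consider cohomological representations $\pi$ of $U(a,N-a)$ such that:
\begin{itemize}
\item[(i)] $\pi$ lies in a cohomological Arthur packet whose parameter restricts to $\nu(2k)\oplus\nu(1)^{N-2k}$ on the Arthur $SL_2$;
\item[(ii)] no other Arthur packet contains $\pi$.
\end{itemize}

\begin{theorem}\label{thm:main}
Assume the endoscopic classification for unitary groups as stated in \cite{KMSW}. Let $\fp$ be any prime of $F$, let $\frac N2>k\geq\frac N2-a$, and let $\pi$ satisfy \textup{(i)} and \textup{(ii)}. Then
\[
m(\pi,\fp^n)\ll\norm(\fp^n)^{N(N-2k)},
\]
and Conjecture \ref{conj:SX} is true for $\pi$.
\end{theorem}

This is the main theorem of Gerbelli-Gauthier \cite{GG}, where $\fp$ is taken to be unramified and of residue characteristic greater than $N^2[F:\BQ]+1$. Here $\fp$ may be split, inert or ramified, and of any residue characteristic.

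\subsubsection{Outline of the Proof}
Put $r=N-2k$ and $q=\norm(\fp)$. The global parameters $\psi$ that contribute are given by a character $\theta$ of $U(1)$ and a generic parameter $\phi$ of $U(r)$. We bound the contribution of $\psi$ by that of its whole packet, whether or not the members are automorphic.
\begin{enumerate}
\item[(1)] (\S\ref{sec:local}) A character identity expresses the sum of the characters in a local packet on the endoscopic group $H=U(2k)\times U(r)$. By rescaling one fixed function on the Lie algebra, we see that the packet of $\psi$ has at most $O(q^{2krn})$ times as many vectors of level $\fp^n$ as the packet of $\phi$, up to a bounded shift of level.
\item[(2)] (\S\ref{sec:generic}) Every member of the finite part of the packet of $\phi$ is automorphic on one of at most $r+1$ anisotropic unitary groups. The trivial bound on these groups shows that the sum over $\phi$ is $O(q^{r^2n})$.
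\item[(3)] (\S\ref{sec:proof}) There are $O(q^n)$ choices of $\theta$, and the adelic quotient contains $\gg q^n$ copies of $\Gamma(\fp^n)\dom G_\infty$. The resulting exponent is $2kr+r^2=Nr$.
\end{enumerate}

The proof in \cite{GG} goes through the stabilized trace formula of each parameter. It uses the stable multiplicity formula and its sign lemma, a vanishing theorem of Bergeron--Clozel for Levi terms, an expansion over chains of hyperendoscopic groups, Ferrari's fundamental lemma for congruence subgroups \cite{Fe}, Savin's limit multiplicity theorem \cite{Sa}, and an analysis of central characters. We use none of these. The stable trace formula enters only through the classification, which is a hypothesis in both papers.

Several ideas come from earlier work. That the endoscopic group attached to $s_\psi$ sees every member of a packet with the same sign is the key observation of \cite{GG}; for $U(3)$ it underlies Marshall's argument \cite{Ma}. Bounding whole packets place by place, and dividing by the number of components, follows Marshall--Shin \cite{MS}, who treat $U(N-1,1)$ at split level. Dalal and Gerbelli-Gauthier \cite{DGG} obtain much more general results at split level using the stable trace formula. Rescaling on the Lie algebra is the mechanism behind Ferrari's theorem; we ask for an inequality instead of an exact transfer, and this is why all primes can be handled alike. Homogeneity is also combined with the identity at $s_\psi$ in the work of Atobe--Ciubotaru on wavefront sets \cite{AC}. Step (2) is what replaces hyperendoscopy. For simple $\phi$, Marshall--Shin use the fact that the entire packet is automorphic. We extend this to all $\phi$ by letting the Hermitian space vary, using the formalism of pure inner forms as in \cite{GGP}.

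\subsection{Conditionality}
Our hypothesis is the same as that of \cite{GG}: the main local and global theorems of \cite{KMSW}, which build on \cite{Mok}. They are stated in \cite{KMSW} for all parameters, but proved there only for generic ones, and subject to the weighted fundamental lemma. The statements we need are collected in \S\ref{sec:classification}.

\section{Parameters, Packets, and Transfer}

\subsection{Notation}
Let $\BA$ be the ad\`eles of $F$ and $\eta=\prod_v\eta_v$ the quadratic character of $E/F$. For a group $J/F$, put $J_v=J(F_v)$ and $J_\infty=\prod_{v\mid\infty}J_v$. For each $d$, fix a Hermitian space $W_d$ of dimension $d$ whose unitary group $U(d)$ is quasisplit. For a compact open subgroup $K$, put $e_K=1_K/\vol(K)$.

Let $v$ be finite, with uniformizer $\varpi$ and residue cardinality $q_v$. Let $J$ be a unitary or special unitary group, or a product of such, realized in $d\times d$ matrices by choosing bases. For $G$ we choose a basis of $V$ spanning the given lattice at $\fp$. Put $M=M_d(\mO_E\otimes\mO_{F_v})$ and
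\[
K^J_v(0)=J_v\cap M^\times,\qquad K^J_v(j)=J_v\cap(1+\varpi^jM)\ \ (j\geq1),\qquad \Lambda^J=\Lie(J_v)\cap M.
\]
For $j$ large, $\exp$ is an isometry from $\varpi^jM$ onto $1+\varpi^jM$. So for large $j$ and all $j'\geq j$,
\begin{equation}\label{eq:exp}
\begin{gathered}
\exp:\varpi^j\Lambda^J\to K^J_v(j)\text{ is a bijection taking}\\
\text{cosets of }\varpi^{j'}\Lambda^J\text{ to cosets of }K^J_v(j').
\end{gathered}
\end{equation}
From this and $\det\circ\exp=\exp\circ\tr$ we get, for fixed $v$,
\begin{equation}\label{eq:index}
[K^J_v(0):K^J_v(j)]\asymp q_v^{j\dim J},\qquad [\det K^{U(W)}_v(0):\det K_v^{U(W)}(j)]\asymp q_v^{j}.
\end{equation}

\subsection{The Endoscopic Classification}\label{sec:classification}
We recall what we need from \cite[\S\S1.3--1.7]{KMSW}, using the standard base change embedding throughout.

\subsubsection{Parameters}
A (square-integrable) global parameter of $U(d)$ is a formal sum
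\[
\psi=\boxplus_{i=1}^t\,\mu_i\boxtimes\nu(e_i),\qquad \textstyle\sum_i n_ie_i=d,
\]
of distinct terms, where $\mu_i$ is a conjugate self-dual cuspidal representation of $GL_{n_i}(\BA_E)$ of parity $(-1)^{d-e_i}$. A Hecke character has parity $(-1)^b$ when its restriction to $\BA^\times$ is $\eta^b$. The parameter is \emph{generic} if all $e_i=1$. Its centralizer is $S_\psi=\{\pm1\}^t$; we do not divide by the central element $-1$. The image of $-I\in SL_2(\BC)$ is written $s_\psi$.

At each place there is a localization $\psi_v$ and an inclusion of centralizers $S_\psi\subset S_{\psi_v}$. The restriction of $\psi_v$ to the Arthur $SL_2$ is $\bigoplus_i\nu(e_i)^{n_i}$, independently of $v$. For real $v$, the parameter $\psi_v$ is determined by its restriction to $\BC^\times\times SL_2(\BC)$, which is a sum of terms
\begin{equation}\label{eq:arch}
z^\alpha\bar z^\beta\otimes\nu(e),\qquad \alpha-\beta\in\BZ,\quad|\mathrm{Re}(\alpha+\beta)|<1.
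\end{equation}
The inequality is the Jacquet--Shalika bound for generic unitary representations.

\subsubsection{Packets}
For each Hermitian space $W_v$ of dimension $d$ over $E\otimes F_v$ there is a finite, possibly empty, multiset $\Pi_{\psi_v}(W_v)$ of admissible representations of $U(W_v)$. Each member $\pi_v$ comes with a character $\ip{\cdot}{\pi_v}$ of $\pi_0(S_{\psi_v})$, normalized by a fixed global Whittaker datum of $U(d)$. We omit $W_v$ when it is clear, and always count members with multiplicity. We use the following properties (see also \cite[\S10]{GGP} for the last two).
\begin{itemize}
\item[(P1)] For real $v$, the infinitesimal character of a member consists of the numbers $\alpha+\frac{e+1}2-i$, $1\leq i\leq e$, over all terms \eqref{eq:arch}.
\item[(P2)] Given global $\psi$ and $W$, for almost all $v$ exactly one member has nonzero $K_v^{U(W)}(0)$-fixed vectors. They form a line, and the character of this member is trivial.
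\item[(P3)] $\ip{-1}{\pi_v}=\eta_v(\det W_v/\det W_d)$.
\item[(P4)] Let $v$ be real, and let $\phi_v$ be a generic parameter which restricts to $\bigoplus_{i=1}^d(z/\bar z)^{\alpha_i}$ with distinct $\alpha_i$. Then $S_{\phi_v}=\{\pm1\}^d$. For each of the $d+1$ signatures, the packet is the nonempty set of discrete series with infinitesimal character $\{\alpha_i\}$. The disjoint union of these packets is in bijection with the characters of $S_{\phi_v}$, by $\sigma\mapsto\ip{\cdot}{\sigma}$.
\end{itemize}
If $\psi_v$ is unbounded on the Weil group, its packet is defined by parabolic induction \cite[\S1.6]{KMSW}, and the character identities below carry over because transfer commutes with constant terms. We never use that the members at a finite place are irreducible or unitary.

\begin{theorem}[Multiplicity formula, {\cite[Theorem 1.7.1]{KMSW}}]\label{thm:amf}
Let $W$ be a global Hermitian space of dimension $d$. Then
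\[
L^2_{\mathrm{disc}}\bigl(U(W)(F)\dom U(W)(\BA)\bigr)\simeq\bigoplus_\psi\ \bigoplus_\pi\ \pi,
\]
where $\pi=\otimes'_v\pi_v$ runs over the products of members $\pi_v\in\Pi_{\psi_v}(W_v)$ such that $\prod_v\ip{\cdot}{\pi_v}$ restricts to a certain character $\epsilon_\psi$ of $S_\psi$. If $\psi$ is generic, then $\epsilon_\psi=1$.
\end{theorem}

\begin{theorem}[Character identity, {\cite[Theorem 1.6.1]{KMSW}}]\label{thm:ecr}
Let $(H,s)$ be an endoscopic datum of $G_v$, and let $\psi_v$ be the image of a parameter $\psi^H_v$ of $H$. If $f^H$ is a transfer of $f$, then
\[
\sum_{\pi_v\in\Pi_{\psi_v}}\ip{s_\psi s}{\pi_v}\tr\pi_v(f)=e(G_v)\sum_{\tau\in\Pi_{\psi^H_v}}\ip{s_{\psi^H}}{\tau}\tr\tau(f^H),
\]
where $e(G_v)=\pm1$ is the Kottwitz sign.
\end{theorem}

\subsection{The Endoscopic Group}\label{sec:H}
Suppose that $k\geq1$, and put
\[
r=N-2k\geq1,\qquad H=U(2k)\times U(r),\qquad s=\diag(-I_{2k},I_r).
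\]
Fix a Hecke character $\omega$ of $E$ with $\omega|_{\BA^\times}=\eta^r$. Since $2k$ is even, the embedding of $L$-groups for the datum $(H,s)$ can be chosen to send a parameter $(\psi_1,\psi_2)$ of $H$ to $(\omega\otimes\psi_1)\boxplus\psi_2$.

For a character $\theta$ of $U(1)(F)\dom U(1)(\BA)$, put $\theta_E(z)=\theta(z/\bar z)$. The parity conditions and Hilbert's Theorem 90 show that every global parameter of $U(N)$ with Arthur $SL_2$ equal to $\nu(2k)\oplus\nu(1)^r$ has the form
\begin{equation}\label{eq:shape}
\psi(\theta,\phi)=\bigl(\omega\theta_E\boxtimes\nu(2k)\bigr)\boxplus\phi
\end{equation}
for a unique $\theta$ and a unique generic parameter $\phi$ of $U(r)$. It is the image of $\psi^H=(\theta_E\boxtimes\nu(2k),\phi)$.

The packet of $\theta_E\boxtimes\nu(2k)$ on $U(2k)_v$ is $\{\theta_v\circ\det\}$. This standard fact can also be seen from Theorem \ref{thm:amf}. The parameter is simple and is that of $\theta\circ\det$, so all members of its global packet are automorphic. But by weak approximation, an automorphic form transforming by $\theta\circ\det$ away from $v$ is a multiple of $\theta\circ\det$.

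\subsection{Transfer}
Let $v$ be finite. For $J=G$ or $H$, and $x$ regular semisimple in $J_v$ or $\Lie(J_v)$, let $O_x(f)$ be the orbital integral multiplied by $|D^J(x)|^{1/2}$, where $D^J$ is the Weyl discriminant. Let $SO_x(f)$ be the corresponding stable orbital integral. A function $f^H$ is a \emph{transfer} of $f$ if
\begin{equation}\label{eq:matching}
SO_y(f^H)=\sum_x\Delta(y,x)\,O_x(f)
\end{equation}
for all $y\in H_v$ with distinct eigenvalues. Here $x$ runs over the conjugacy classes in $G_v$ with the same characteristic polynomial as $y$, and $\Delta$ is the transfer factor of \cite{LS}, normalized as in \cite{KMSW}, without its discriminant term. The same definition applies on the Lie algebras. We need three standard facts.
\begin{itemize}
\item[(T1)] Every function in $C_c^\infty(\Lie(G_v))$ has a transfer in $C_c^\infty(\Lie(H_v))$. See \cite{Wa97}, completed by \cite{Wa06,LN,Ngo}, or \cite{Xi} for unitary groups.
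\item[(T2)] We have $\Delta(t^2Y,t^2X)=\Delta(Y,X)$ for $t\in F_v^\times$, and $\Delta(\exp Y,\exp X)=\Delta(Y,X)$ whenever the eigenvalues of $Y$ lie in a fixed small neighborhood of $0$. This is how the Lie algebra transfer factor is defined in \cite[\S2.3]{Wa97}.
\item[(T3)] For almost all $v$, the function $e_{K^H_v(0)}$ is a transfer of $e_{K^G_v(0)}$. This is the fundamental lemma \cite{LN,Ngo,Wa06}.
\end{itemize}
Facts (T1) and (T2) hold at every finite place.

\section{Upper Bounds from the Character Identity}\label{sec:local}

In this section $v$ is finite and $k\geq1$. For a global parameter $\psi$ and $j\geq0$, let
\[
d_v(\psi,j)=\sum_{\pi_v\in\Pi_{\psi_v}}\dim\pi_v^{K^G_v(j)}.
\]
Define $d_v(\phi,j)$ in the same way on $U(r)$. Let $\delta_v(\theta,j)$ be $1$ if $\theta_v$ is trivial on $\det K_v^{U(2k)}(j)$, and $0$ otherwise. All three quantities are nondecreasing in $j$. We bound the first by the other two, starting from an estimate for the transfer of a congruence subgroup.

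\begin{lemma}\label{lem:scaling}
There is an integer $c\geq0$ such that, for all large even $j$, the function $e_{K^G_v(j)}$ has a transfer $f_j$ which is supported in $K^H_v(0)$, is invariant under $K^H_v(j+c)$, and satisfies $\|f_j\|_1\ll q_v^{2krj}$.
\end{lemma}

\begin{proof}
By (T1), the function $1_{\Lambda^G}$ has a transfer $h$. Choose $c$ so that $h$ is supported in $\varpi^{-c}\Lambda^H$ and invariant under translation by $\varpi^c\Lambda^H$. For $j$ large and even, define $h_j$ on $H_v$ by
\[
h_j(\exp Y)=h(\varpi^{-j}Y)\qquad(Y\in\varpi^{j-c}\Lambda^H),
\]
and by $0$ outside $K^H_v(j-c)$. By \eqref{eq:exp} and \eqref{eq:index}, it is invariant under $K^H_v(j+c)$, and $\|h_j\|_1\ll q_v^{-j\dim H}$.

We claim that $q_v^{-2krj}h_j$ is a transfer of $1_{K^G_v(j)}$. Both sides of \eqref{eq:matching} vanish unless all eigenvalues of $y$ are congruent to $1$ modulo $\varpi^{j-c}$. In that case write $y=\exp Y$ and $x=\exp X$, where $Y$ and $X$ have small eigenvalues. Then $|D^G(x)|=|D^G(X)|$, and similarly for $H$. On the Lie algebra, $D^J$ is homogeneous of degree $\dim J-N$. Therefore
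\begin{align*}
O_x(1_{K^G_v(j)})&=q_v^{-j(\dim G-N)/2}\,O_{\varpi^{-j}X}(1_{\Lambda^G}),\\
SO_y(h_j)&=q_v^{-j(\dim H-N)/2}\,SO_{\varpi^{-j}Y}(h).
\end{align*}
As $j$ is even, (T2) gives $\Delta(y,x)=\Delta(\varpi^{-j}Y,\varpi^{-j}X)$. The claim now follows from the matching of $1_{\Lambda^G}$ and $h$ at $\varpi^{-j}Y$, since $\dim G-\dim H=4kr$.

Take $f_j=\vol(K^G_v(j))^{-1}q_v^{-2krj}h_j$. Then $\|f_j\|_1\ll q_v^{j(\dim G-2kr-\dim H)}=q_v^{2krj}$.
\end{proof}

\begin{proposition}\label{prop:local}
There are constants $C_v$ and integers $c_v\geq0$ such that, for all $\psi=\psi(\theta,\phi)$ and all $j\geq0$,
\begin{equation}\label{eq:local}
d_v(\psi,j)\leq C_v\,q_v^{2krj}\,\delta_v(\theta,j+c_v)\,d_v(\phi,j+c_v).
\end{equation}
Outside a finite set of places independent of $\psi$, the case $j=0$ holds with $C_v=1$ and $c_v=0$.
\end{proposition}

\begin{proof}
The element $-I$ acts by $-1$ in $\nu(2k)$, so $s_\psi=s$ and $s_\psi s=1$. The element $s_{\psi^H}=(-I_{2k},I_r)$ is central and $H$ is quasisplit, so it pairs trivially with every $\tau$ by (P3). Theorem \ref{thm:ecr} thus reads
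\begin{equation}\label{eq:positive}
\sum_{\pi_v\in\Pi_{\psi_v}}\tr\pi_v(f)=\pm\sum_{\sigma\in\Pi_{\phi_v}}\tr\bigl((\theta_v\circ\det)\otimes\sigma\bigr)(f^H).
\end{equation}
For $f=e_{K^G_v(j)}$, the left side is $d_v(\psi,j)$. Taking $j=0$ and using (T3) proves the last assertion.

By monotonicity, it suffices to prove \eqref{eq:local} for large even $j$; the remaining $j$ are covered by increasing $C_v$ and $c_v$. Take $f^H=f_j$ from Lemma \ref{lem:scaling}. If $\tau$ is any admissible representation of $H_v$, the trace of $\tau(f_j)$ may be computed on $\tau^{K^H_v(j+c)}$. The support of $f_j$ acts on this space through the finite group $K^H_v(0)/K^H_v(j+c)$. Hence
\[
|\tr\tau(f_j)|\leq\|f_j\|_1\dim\tau^{K^H_v(j+c)}.
\]
Apply this to each term on the right of \eqref{eq:positive}.
\end{proof}

\section{Limit Multiplicity}

\subsection{Compact Quotients}
Let $J$ be an anisotropic unitary group over $F$. For an irreducible unitary representation $\tau$ of $J_\infty$ and a compact open subgroup $K\subset J(\BA_f)$, put
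\[
m_J(\tau,K)=\dim\Hom_{J_\infty}\bigl(\tau,L^2(J(F)\dom J(\BA)/K)\bigr).
\]
The following is the usual trivial bound, as in \cite{DGW}.

\begin{lemma}\label{lem:trivial}
Fix $J$, $\tau$ and a compact open subgroup $K_0$. Then $m_J(\tau,K)\ll[K_0:K]$ for all open subgroups $K\subset K_0$.
\end{lemma}

\begin{proof}
Choose $h\in C_c^\infty(J_\infty)$ with $\tau(h)\neq0$, and put $f=h^**h$. The operator of right convolution by $f\otimes e_K$ is positive, so its trace is at least $m_J(\tau,K)\|\tau(h)\|_{HS}^2$. Since $e_K\leq[K_0:K]e_{K_0}$ pointwise, this trace is at most
\[
[K_0:K]\int_{J(F)\dom J(\BA)}\sum_{\gamma\in J(F)}(|f|\otimes e_{K_0})(x^{-1}\gamma x)\,dx.
\]
The integral is finite because the quotient is compact, and it does not depend on $K$.
\end{proof}

Let $\pi_\infty$ be the representation of $G_\infty$ which is $\pi$ at $v_0$ and trivial at the other real places. Put $q=\norm(\fp)$.

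\begin{lemma}\label{lem:components}
We have $m(\pi,\fp^n)\ll q^{-n}\,m_G(\pi_\infty,K(\fp^n))$.
\end{lemma}

\begin{proof}
The group $K(\fp^n)$ is normal in $K(1)$. So for $g\in K(1)$, the $G_\infty$-orbit of $g$ in $G(F)\dom G(\BA)/K(\fp^n)$ is a copy of $\Gamma(\fp^n)\dom G_\infty$, and it contributes $m(\pi,\fp^n)$ to $m_G(\pi_\infty,K(\fp^n))$. The number of these orbits is
\[
[K(1):\Gamma(1)K(\fp^n)]\geq\frac{[\det K(1):\det K(\fp^n)]}{|\det\Gamma(1)|}.
\]
The elements of $\det\Gamma(1)$ are integers of $E$ of absolute value $1$ at every archimedean place, hence roots of unity. So the denominator is finite, and the numerator is $\gg q^n$ by \eqref{eq:index}.
\end{proof}

\subsection{Counting Generic Parameters}\label{sec:generic}
Let $\mI=\{\frac{N-1}2,\frac{N-3}2,\dots,\frac{1-N}2\}$, the infinitesimal character of the trivial representation of $U(N)$. Let $\Phi$ be the set of generic global parameters $\phi$ of $U(r)$ such that, at every real place, $\phi_v$ restricts to $\bigoplus_i(z/\bar z)^{\alpha_i}$ with distinct $\alpha_i\in\mI$.

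\begin{proposition}\label{prop:generic}
Let $j_v\geq0$ be integers, almost all zero. Then, with a constant independent of the $j_v$,
\[
\sum_{\phi\in\Phi}\ \prod_{v<\infty}d_v(\phi,j_v)\ll\prod_{v<\infty}[K^{U(r)}_v(0):K^{U(r)}_v(j_v)].
\]
\end{proposition}

\begin{proof}
Put $K=\prod_vK_v^{U(r)}(j_v)$. By (P2), the left side is the sum of $\dim\sigma_f^K$ over all pairs $(\phi,\sigma_f)$, where $\phi\in\Phi$ and $\sigma_f=\otimes'_{v<\infty}\sigma_v$ with $\sigma_v\in\Pi_{\phi_v}(W_{r,v})$. We show that each pair is automorphic on a suitable group.

At finite places put $W_v=W_{r,v}$. At real places $v\neq v_0$, let $W_v$ be positive definite and take $\sigma_v\in\Pi_{\phi_v}(W_v)$. Every character of $S_\phi$ extends to the finite abelian group $S_{\phi_{v_0}}$. So by (P4) there are a space $W_{v_0}$ and a member $\sigma_{v_0}\in\Pi_{\phi_{v_0}}(W_{v_0})$ such that
\begin{equation}\label{eq:coherent}
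\prod_v\ip{\cdot}{\sigma_v}=1\quad\text{on }S_\phi.
\end{equation}
Evaluating at $-1$ and using (P3), we get $\prod_v\eta_v(\det W_v)=1$. By Landherr's theorem \cite{La}, this is exactly the condition for the $W_v$ to be the localizations of a global Hermitian space $W$, which is then unique. By \eqref{eq:coherent} and Theorem \ref{thm:amf}, the representation $\sigma_\infty\otimes\sigma_f$ is one of the summands indexed by $\phi$ in the spectrum of $U(W)$. In particular, distinct pairs with the same $W$ give distinct summands.

The space $W$ is determined by its signature at $v_0$, so there are at most $r+1$ possibilities. For each, we identify $U(W)(\BA_f)$ with $U(r)(\BA_f)$ by a fixed isometry. Each $U(W)$ is anisotropic, because $F\neq\BQ$ and $W$ is definite at the real places other than $v_0$. Finally, $\sigma_\infty$ is a discrete series with infinitesimal character in a fixed finite set. So our sum is at most
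\[
\sum_{(W,\sigma_\infty)}m_{U(W)}(\sigma_\infty,K),
\]
taken over a finite set independent of $K$. Lemma \ref{lem:trivial} completes the proof.
\end{proof}

\subsection{Limit Multiplicity for $G$}\label{sec:proof}
We first identify the parameters that contribute.

\begin{lemma}\label{lem:parameters}
Let $k\geq1$, and let $\psi$ be a global parameter with $\pi_\infty\in\Pi_{\psi_\infty}$. Then $\psi=\psi(\theta,\phi)$ with $\phi\in\Phi$. Moreover, $\psi_\infty$ and $\theta_\infty$ lie in finite sets independent of $\psi$.
\end{lemma}

\begin{proof}
Let $v$ be real. Since $\pi$ is cohomological, $\pi_\infty$ has infinitesimal character $\mI$ at $v$. By (P1), each term \eqref{eq:arch} of $\psi_v$ has $2\alpha\in\BZ$. Then $\alpha+\beta=2\alpha-(\alpha-\beta)$ is an integer of absolute value less than $1$, so $\beta=-\alpha$. Thus $\psi_v$ is bounded on the Weil group, and by (P1) it lies in a finite set.

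Conditions (i) and (ii) now show that $\psi_{v_0}$, and therefore $\psi$, has Arthur $SL_2$ equal to $\nu(2k)\oplus\nu(1)^r$. So $\psi$ has the form \eqref{eq:shape}, and $\psi_\infty$ determines $\theta_\infty$. By (P1), the exponents of $\phi_v$ are distinct elements of $\mI$.
\end{proof}

\begin{proof}[Proof of the bound in Theorem \ref{thm:main}]
If $k=0$, Lemmas \ref{lem:trivial} and \ref{lem:components} already give
\begin{equation}\label{eq:k0}
m(\pi,\fp^n)\ll q^{n(N^2-1)}.
\end{equation}
Assume that $k\geq1$. Choose integers $j_v\geq0$ for $v\neq\fp$, almost all zero, such that $K^\fp\supset\prod_{v\neq\fp}K^G_v(j_v)$, and put $j_\fp=n$. In Proposition \ref{prop:local} take $C_v=1$ and $c_v=0$ at almost all places, and write $j_v'=j_v+c_v$.

Apply Theorem \ref{thm:amf} to $G$, and discard the condition involving $\epsilon_\psi$. By Lemma \ref{lem:parameters}, only the parameters $\psi(\theta,\phi)$ with $\phi\in\Phi$ and $\theta_\infty$ in a fixed finite set contribute, and the multiplicity of $\pi_\infty$ in $\Pi_{\psi_\infty}$ is bounded. Summing over these parameters and using Proposition \ref{prop:local}, we find
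\begin{align*}
m_G(\pi_\infty,K(\fp^n))&\ll\sum_{\theta}\sum_{\phi\in\Phi}\ \prod_{v<\infty}d_v(\psi(\theta,\phi),j_v)\\
&\ll q^{2krn}\Bigl(\sum_\theta\prod_{v<\infty}\delta_v(\theta,j'_v)\Bigr)\Bigl(\sum_{\phi\in\Phi}\ \prod_{v<\infty}d_v(\phi,j'_v)\Bigr).
\end{align*}
The first sum on the last line counts automorphic characters of $U(1)$ which have archimedean component in a finite set and are trivial on $\prod_v\det K_v^{U(2k)}(j'_v)$. By Lemma \ref{lem:trivial} for $U(1)$ and \eqref{eq:index}, it is $\ll q^n$. The second sum is $\ll q^{r^2n}$ by Proposition \ref{prop:generic} and \eqref{eq:index}. Lemma \ref{lem:components} now gives
\[
m(\pi,\fp^n)\ll q^{-n}\cdot q^{2krn}\cdot q^n\cdot q^{r^2n}=q^{Nrn}=\norm(\fp^n)^{N(N-2k)}.\qedhere
\]
\end{proof}

\section{Comparison With the Sarnak--Xue Conjecture}

It remains to compare exponents. For this we need the decay of the matrix coefficients of $\pi$, which we obtain from its Langlands data by the same method as \cite[\S5]{GG}.

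\begin{proposition}\label{prop:decay}
If $k\geq1$ and $\pi$ satisfies \textup{(i)}, then $2/p(\pi)\geq r/(N-1)$.
\end{proposition}

\begin{proof}
Choose the usual coordinates $t_1,\dots,t_a$ on the Lie algebra of a maximal split torus of $U(a,N-a)$. The closed positive chamber is $t_1\geq\dots\geq t_a\geq0$, and the half-sum of the positive roots is $\rho(t)=\sum_{i\leq a}(N+1-2i)t_i$.

The packet in (i) is an Adams--Johnson packet \cite{AJ,AMR,MR}. So $\pi=A_{\mathfrak q}$, where $\mathfrak q$ has Levi subgroup $L\simeq U(\ell,2k-\ell)\times U(1)^r$ for some $\ell\leq\min(a,k)$. By \cite[Theorem 6.16]{VZ}, $\pi$ is the Langlands quotient of a representation induced from a discrete series twisted by the half-sum of the positive restricted roots of $L$, namely
\[
\lambda(t)=\sum_{i\leq\ell}(2k+1-2i)t_i.
\]
By \cite[Propositions 7.14 and 7.15]{Kn}, the $K$-finite matrix coefficients of this induced representation, and hence those of $\pi$, are bounded on the chamber by $e^{\lambda(t)-\rho(t)}$ times a polynomial in $|t|$.

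Put $\kappa=\frac{2k-1}{N-1}<1$. Since $\frac{2k+1-2i}{N+1-2i}\leq\kappa$ for $1\leq i\leq\ell$, we have $\lambda\leq\kappa\rho$ on the chamber. In Cartan coordinates the Haar measure has density $O(e^{2\rho(t)})$. So the coefficients lie in $L^p$ whenever $p(1-\kappa)>2$, and $1-\kappa=r/(N-1)$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:main}]
The inequalities on $k$ force $a\geq1$, so $SU(V)$ is noncompact at $v_0$. By strong approximation \cite[Theorem 7.12]{PR}, the group $\Gamma(1)\cap SU(V)$ surjects onto $K^{SU(V)}_\fp(0)/K^{SU(V)}_\fp(n)$. Hence $[\Gamma(1):\Gamma(\fp^n)]\gg q^{n(N^2-1)}$ by \eqref{eq:index}.

If $k=0$, then $\pi$ is tempered, so $p(\pi)=2$ and the conjecture follows from \eqref{eq:k0}. If $k\geq1$, then Proposition \ref{prop:decay} gives
\[
m(\pi,\fp^n)\ll q^{Nrn}\leq\bigl(q^{n(N^2-1)}\bigr)^{r/(N-1)}\ll[\Gamma(1):\Gamma(\fp^n)]^{2/p(\pi)}.\qedhere
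\]
\end{proof}

\end{document}
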